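\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Large $k$-connected monochromatic subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the edges of a complete or complete bipartite graph be coloured with $r\ge 3$ colours. How large a monochromatic $k$-connected subgraph must there be? Liu, Morris and Prince conjectured the answer in both cases, and we show that their answers are right for all large graphs:
\begin{itemize}
\item in $K_n$ there is one with at least $(n-k+1)/(r-1)$ vertices, if $n\ge 300r^4k$; and
\item in $K_{m,n}$ there is one with at least $(m+n)/r$ vertices, if $m,n\ge 100r^6k$.
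\end{itemize}
The first bound is attained for infinitely many $n$ whenever $r-1$ is a prime power, and the second whenever $r$ divides $m$ and $n$. They conjectured that about $rk$ vertices would already be enough. We show that this is false: in both cases, order $r^2k$ vertices are needed.
\end{abstract}

\section{Introduction}

We work with finite simple graphs. A graph is {\em $k$-connected} if it has more than $k$ vertices and remains connected when any $k-1$ or fewer are deleted. An {\em $r$-colouring} of a graph gives each edge a colour from $\{1,\ldots,r\}$. The starting point is a theorem of Gy\'arf\'as~\cite{gyarfas}:

\begin{thm}\label{gy}
Let $r\ge 2$. Every $r$-colouring of $K_n$ has a monochromatic component with at least $n/(r-1)$ vertices, and every $r$-colouring of $K_{m,n}$ has one with at least $(m+n)/r$ vertices.
\end{thm}

Bollob\'as asked what happens if we want a $k$-connected subgraph instead (see~\cite{bg,lmp}). Let $f(n,r,k)$ be the largest integer such that every $r$-colouring of $K_n$ has a monochromatic $k$-connected subgraph with at least that many vertices (or zero, if there need not be one). For two colours, Liu, Morris and Prince~\cite{lmp} showed that $f(n,2,k)=n-2k+2$ when $n\ge 13k-15$. For more colours they proposed:

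\begin{thm}\label{conj}
{\bf Conjecture:} If $r\ge 3$ and $r-1$ is a prime power, $n>2r(k-1)$, and $(r-1)^2$ divides $n-r(k-1)$, then $f(n,r,k)=(n-k+1)/(r-1)$.
\end{thm}

They gave a colouring that proves the upper bound (see \ref{lmpcon}), and proved the lower bound for $r=3$ and $n\ge 480k$. For general $r$ they showed that
$$f(n,r,k)\ge \frac{n}{r-1}-11(k^2-k)r.$$
As far as we know, the conjectured value has not been established for any $r\ge 4$ and $k\ge 2$, however large $n$ is. Our main result does so for all $r$ and $k$, with a bound on $n$ that is linear in $k$.

\begin{thm}\label{main}
If $r\ge 3$, $k\ge 1$ and $n\ge 300r^4k$, then $f(n,r,k)\ge (n-k+1)/(r-1)$. Equality holds if also $r-1$ is a prime power and $(r-1)^2$ divides $n-r(k-1)$.
\end{thm}

Liu, Morris and Prince also conjectured that in the bipartite case nothing at all is lost by asking for $k$-connectivity, provided that $m,n\ge rk$. We prove this under a stronger hypothesis on the sizes:

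\begin{thm}\label{bip}
If $r\ge 2$, $k\ge 1$ and $m,n\ge 100r^6k$, then every $r$-colouring of $K_{m,n}$ has a monochromatic $k$-connected subgraph with at least $(m+n)/r$ vertices.
\end{thm}

There is no restriction on the ratio $m/n$. The bound is best possible when $r$ divides $m$ and $n$, as we see by blowing up a proper $r$-colouring of $K_{r,r}$.

Some strengthening of the hypotheses is unavoidable, because both conjectures are false as stated. We will see that \ref{conj} fails with $n>\binom r2(k-1)$, for every $r\ge 5$ such that $r-1$ is a prime power and infinitely many $k$; and that the bipartite conjecture fails with $m=r^2(k-1)$, for all $r,k\ge 2$. We have not found the best powers of $r$ in \ref{main} and \ref{bip}.

Both proofs rest on a method used by Chudnovsky, Hompe, Scott, Seymour and Spirkl~\cite[proofs of 2.3 and 12.1]{concat} to study two-edge paths in tripartite graphs. They replace a set of vertices by a weighted set, and move weight until the support is as small as the constraints allow; the relevant incidence matrix then has full rank. For us, this replaces almost all of $K_n$ by at most $(r-1)^2$ weighted vertices. A second count shows that no fewer will do, and the resulting nonsingular matrix tells us exactly which vertices can lie in few of the large $k$-connected subgraphs. F\"uredi~\cite{furedi} used a related dimension count for fractional matchings. The plan of first finding a few ``main'' subgraphs of each colour, and then examining a vertex that they miss, comes from work on \ref{gy} for graphs of large minimum degree~\cite{dks,fl,gs}.

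The sections run as follows:
\begin{itemize}
\item Section 2 contains the reweighting argument, and section 3 the constructions.
\item In section 4 we see how the $k$-connected subgraphs of a graph fit together.
\item We prove \ref{main} in section 5, and \ref{bip} in section 6.
\end{itemize}

\section{Weightings with small support}

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm. First we need a form of Carath\'eodory's theorem.

\begin{thm}\label{support}
Let $W$ be a nonempty finite set, and let $\chi_u\;(u\in W)$ be real vectors with average $a$. Then there exist $S\subseteq W$ and weights $w(u)>0\;(u\in S)$ such that $\sum_{u\in S}w(u)\chi_u=a$ and the vectors $\chi_u\;(u\in S)$ are linearly independent.
\end{thm}
\Proof
Choose a non-negative weighting $w$ with $\sum_{u} w(u)\chi_u=a$ whose support $S$ is minimal; the uniform weighting shows that there is one. Suppose that $\sum_{u\in S}g(u)\chi_u=0$, where $g$ is not identically zero. We may assume that $g$ takes a negative value. For the largest $t$ such that $w+tg$ is non-negative, the weighting $w+tg$ has smaller support, a contradiction. This proves \ref{support}.~\bbox

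If $q$ lines of an affine plane of order $q$ cover all its points, then they form a parallel class. The next result extends this to set systems that resemble an affine plane only in the sizes of their members.

\begin{thm}\label{plane}
Let $q\ge 2$, $r=q+1$ and $\eta=1/(2qr)$, and let $W$ be a nonempty finite set. For $1\le c\le r$, let $B_{c,1},\ldots,B_{c,q}$ be pairwise disjoint sets, possibly empty, with union $W$. Suppose that
\begin{itemize}
\item every two elements of $W$ lie together in some $B_{c,i}$; and
\item $|B_{c,i}|\le (1+\eta)|W|/q$ for all $c,i$.
\end{itemize}
Let $I$ be a set of at most $q$ pairs $(c,i)$ such that the corresponding sets have union $W$. Then $I=\{(c,1),\ldots,(c,q)\}$ for some $c$.
\end{thm}
\Proof
For $u\in W$, let $\chi_u\in\mathbb{R}^{rq}$ have $(c,i)$-entry $1$ if $u\in B_{c,i}$, and $0$ otherwise. Let $L$ be the space of all $z\in \mathbb{R}^{rq}$ such that $\sum_i z_{c,i}$ does not depend on $c$. Then $L$ contains every $\chi_u$, and has dimension $rq-(r-1)=q^2$.

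Let $a$ be the average of the vectors $\chi_u$, so $a_{c,i}=|B_{c,i}|/|W|$, and choose $S,w$ as in \ref{support}. Thus $|S|\le q^2$. By summing the entries with $c=1$, we see that the weights sum to $1$.

\step{1}{$\|a\|^2\le 1+1/q+1/(4q^3)$.}
Fix $c$, and let $b_i=a_{c,i}-1/q$ for $1\le i\le q$. These numbers have sum zero, and each is at most $\eta/q$. So the squares of the positive ones sum to at most $\eta^2/q$. The negative ones have sum at least $-\eta$, and so their squares sum to at most $\eta^2$. Hence $\sum_i a_{c,i}^2\le 1/q+\eta^2r/q$. Summing over $c$ proves (1).

\step{2}{$|S|=q^2$, and $w(u)\ge 1/(2q^2)$ for each $u\in S$.}
We have $\ip{\chi_u}{\chi_v}\ge 1$ for all $u,v$, and $\ip{\chi_u}{\chi_u}=q+1$. Consequently
$$\|a\|^2=\sum_{u,v\in S}w(u)w(v)\ip{\chi_u}{\chi_v}\ge 1+q\sum_{u\in S}w(u)^2.$$
List the weights as $w_1,\ldots,w_{q^2}$, adding zeros if $|S|<q^2$. By (1),
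$$\sum_{j}\left(w_j-\frac1{q^2}\right)^2=\sum_j w_j^2-\frac1{q^2}\le \frac1{4q^4}.$$
So every $w_j$ is at least $1/(2q^2)$. This proves (2).

\bigskip
By (2), the vectors $\chi_u\;(u\in S)$ form a basis of $L$. For $u\in S$, let $d(u)\ge 1$ be the number of $(c,i)\in I$ with $u\in B_{c,i}$. Then
$$\sum_{u\in S}w(u)d(u)=\sum_{(c,i)\in I}a_{c,i}\le 1+\eta<1+\frac1{2q^2},$$
and so (2) implies that $d(u)=1$ for every $u\in S$. In other words, the equation
$$\sum_{(c,i)\in I}z_{c,i}=\sum_{i=1}^q z_{1,i}$$
holds on a basis of $L$, and therefore for all $z\in L$. Given $c$ and distinct $i,j$, apply this to the vector with $(c,i)$-entry $1$, $(c,j)$-entry $-1$, and all other entries zero. We deduce that $(c,i)\in I$ if and only if $(c,j)\in I$. Since $1\le |I|\le q$, this proves \ref{plane}.~\bbox

\section{Constructions}

We begin with the colouring of Liu, Morris and Prince~\cite{lmp}, arranged so that we can modify it afterwards.

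\begin{thm}\label{lmpcon}
Let $q$ be a prime power, $r=q+1$, and $n=q^2s+r(k-1)$, where $s,k\ge 1$ are integers. Then $f(n,r,k)\le qs+k-1=(n-k+1)/q$.
\end{thm}
\Proof
Take an affine plane of order $q$, with parallel classes numbered $1,\ldots,r$. Replace each point by $s$ vertices, forming a set $W$, and regard each line as a set of $qs$ vertices. Give each edge within $W$ the number of the class of some line that contains both its ends.

Add disjoint sets $C_1,\ldots,C_r$, each of $k-1$ new vertices, and give colour $i$ to all edges within $C_i$ and between $C_i$ and $W$. Take a tournament on $\{1,\ldots,r\}$ with every out-degree at least $\lfloor q/2\rfloor$. Whenever $i\to j$, give colour $i$ to the edges between $C_i$ and $C_j$.

Let $F$ be a $k$-connected subgraph of colour $i$. For $j\ne i$, each vertex of $C_j$ is incident with at most $k-1$ edges of colour $i$, so $V(F)\subseteq W\cup C_i$. Since $F\setminus C_i$ is connected, $V(F)\subseteq \ell\cup C_i$ for some line $\ell$ of class $i$. This proves \ref{lmpcon}.~\bbox

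\begin{thm}\label{better}
With the notation of \ref{lmpcon}, if $k\ge r$ and $qs\le \lfloor q/2\rfloor(k-1)$, then $f(n,r,k)<(n-k+1)/q$.
\end{thm}
\Proof
Start with the same colouring. For each $i$, choose distinct vertices $z_\ell\in C_i$, one for each of the $q$ lines $\ell$ of class $i$. If $i\to j$, then $z_\ell$ is incident with no edge of colour $j$. Recolour the $qs$ edges between $z_\ell$ and $\ell$ with such colours $j$, using each at most $k-1$ times.

It is still true that, for $j\ne i$, each vertex of $C_j$ is incident with at most $k-1$ edges of colour $i$. So, as before, every $k$-connected subgraph $F$ of colour $i$ has its vertices in $\ell\cup C_i$ for some line $\ell$ of class $i$. But $z_\ell$ now has at most $k-2$ neighbours of colour $i$ in this set, and so $z_\ell\notin V(F)$. This proves \ref{better}.~\bbox

If $k-1$ is a positive multiple of $q$, we can take $qs=\lfloor q/2\rfloor(k-1)$. Then
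$$n=(q\lfloor q/2\rfloor+r)(k-1)>\binom r2(k-1).$$
When $r\ge 5$ this exceeds $2r(k-1)$, so \ref{conj} is false. The bipartite example is simpler.

\begin{thm}\label{bipcon}
Let $r,k\ge 2$, let $m=rh$ where $h$ is an integer with $k\le h\le r(k-1)$, and let $n$ be a positive multiple of $r+1$. Then there is an $r$-colouring of $K_{m,n}$ in which every monochromatic $k$-connected subgraph has fewer than $(m+n)/r$ vertices.
\end{thm}
\Proof
Let one side be the integers modulo $m$, and divide the other into sets $Y_0,\ldots,Y_r$ of equal size. Let $g=h-k+1$. For $1\le c\le r$ and $0\le i\le r$, give colour $c$ to the edges between $Y_i$ and
$$J_{c,i}=\{(c-1)h+ig+1,\ldots,ch+ig\}.$$
Fix $c$. Since $rg+h\le m$, the intervals $J_{c,0},\ldots,J_{c,r}$ do not wrap around to meet one another. So for $0\le i<r$, the union of $J_{c,0},\ldots,J_{c,i}$ meets the union of the later intervals in just $h-g=k-1$ vertices. In colour $c$, these vertices separate $Y_0\cup\cdots\cup Y_i$ from $Y_{i+1}\cup\cdots\cup Y_r$.

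Hence a $k$-connected subgraph of colour $c$ meets only one of the sets $Y_i$, and so has at most $h+n/(r+1)$ vertices. This proves \ref{bipcon}.~\bbox

\section{Blocks}

From now on $k\ge 1$ is fixed. By a {\em block} of a graph $H$ we mean a maximal set $B\subseteq V(H)$ such that $|B|\ge 2k$ and $H[B]$ is $k$-connected. By maximality, a vertex outside a block has at most $k-1$ neighbours in it. Blocks may intersect, but not by much:

\begin{thm}\label{overlap}
Let $B_1,\ldots,B_p$ be distinct blocks of $H$, where $p\ge 1$, and let $U$ be their union. Then
\begin{itemize}
\item $|B_1|+\cdots+|B_p|\le |U|+(k-1)(p-1)$; and
\item there is a set $Z$ with $|Z|\le (k-1)(p-1)$ such that the sets $B_i\setminus Z$ are pairwise disjoint, and no edge of $H$ joins two of them.
\end{itemize}
\end{thm}
\Proof
We use induction on $p$, and may assume that $p\ge 2$. By the maximality of $B_1$, the graph $H[U]$ is not $k$-connected. So $U=V_1\cup V_2$, where $|V_1\cap V_2|\le k-1$, and $V_1\setminus V_2$ and $V_2\setminus V_1$ are nonempty with no edge between them.

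Each $B_i$ is a subset of exactly one of $V_1,V_2$, and each of $V_1,V_2$ includes some $B_i$. Apply the inductive hypothesis to these two groups of blocks. Adding the two inequalities gives the first assertion. For the second, take the union of $V_1\cap V_2$ and the two sets given by induction. This proves \ref{overlap}.~\bbox

We need a theorem of Mader~\cite{mader}, in the form given in~\cite[Theorem 1.4.3]{diestel}:

\begin{thm}\label{mader}
Every graph with $n\ge 1$ vertices and at least $2kn$ edges has a $(k+1)$-connected subgraph $F$ with $|E(F)|>k|V(F)|$, and hence with more than $2k$ vertices.
\end{thm}

It allows us to treat blocks almost as if they were components.

\begin{thm}\label{partition}
For every graph $H$ with $n$ vertices, there is a partition of $V(H)$ such that
\begin{itemize}
\item every part with more than one vertex is a subset of a block; and
\item at most $4kn$ edges have their ends in different parts.
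\end{itemize}
\end{thm}
\Proof
Let the blocks be $B_1,\ldots,B_p$, in non-increasing order of size, and let $S_i=B_i\cap(B_1\cup\cdots\cup B_{i-1})$. Take as parts the nonempty sets $B_i\setminus S_i$, and a singleton for each vertex in no block.

By \ref{mader}, fewer than $2kn$ edges have no block containing both their ends. Any other edge between different parts lies within some $B_i$ and has an end in $S_i$, so there are at most $\sum_i|S_i||B_i|$ of them. By \ref{overlap}, $|S_1|+\cdots+|S_j|\le kj$ for every $j$. Since the sizes $|B_i|$ are non-increasing, summation by parts gives $\sum_i|S_i||B_i|\le k\sum_i|B_i|$. By \ref{overlap} again,
$$\sum_i|B_i|\le n+kp\le n+\frac12\sum_i|B_i|,$$
and so $\sum_i|B_i|\le 2n$. This proves \ref{partition}.~\bbox

Given a colouring, a {\em block of colour $c$} is a block of the spanning subgraph formed by the edges of colour $c$. We regard blocks of different colours as different, even if they are equal as sets. Let $\mathcal{P}_c$ denote a partition obtained by applying \ref{partition} to this subgraph.

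We will use these partitions through the following. It is a stability version of the second statement of \ref{gy}; similar inequalities appear in~\cite{fl,lmp,mubayi}.

\begin{thm}\label{stable}
Let $X,Y$ be disjoint nonempty finite sets, and let $\lambda=|X|/|X\cup Y|$. For $P\subseteq X\cup Y$, define
$$x_P=\frac{|P\cap X|}{|X|},\qquad y_P=\frac{|P\cap Y|}{|Y|},\qquad \sigma_P=\lambda x_P+(1-\lambda)y_P=\frac{|P|}{|X\cup Y|}.$$
Take $t$ partitions of $X\cup Y$, such that all but at most $\delta|X||Y|$ of the pairs in $X\times Y$ lie within a part of one of them. Then, summing over the parts of all $t$ partitions,
$$\sum_P\left(\frac1t-\sigma_P\right)\bigl((1-\lambda)x_P+\lambda y_P\bigr)\le\delta.$$
\end{thm}
\Proof
Let $\tau_P=(1-\lambda)x_P+\lambda y_P$. Then $\sum_P\tau_P=t$, and
$$\sigma_P\tau_P=x_Py_P+\lambda(1-\lambda)(x_P-y_P)^2\ge x_Py_P.$$
Since $\sum_Px_Py_P\ge 1-\delta$, this proves \ref{stable}.~\bbox

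\section{Complete graphs}

\noindent{\bf Proof of \ref{main}.}\ \
The second statement follows from the first and \ref{lmpcon}. For the first, let $q=r-1$, take an $r$-colouring of the complete graph on a set $V$ of $n$ vertices, and suppose that every block has fewer than $(n-k+1)/q$ vertices. Then every part $P$ of every $\mathcal{P}_c$ satisfies $\sigma_P<1/q$, where $\sigma_P=|P|/n$.

\step{1}{$\sum_{c}\sum_{P\in\mathcal{P}_c}\sigma_P(1/q-\sigma_P)\le 72rk/n$.}
Fix a colour $j$. There is a union $X$ of parts of $\mathcal{P}_j$ with $n/3\le |X|\le n/2$. (If some part has at least $n/3$ vertices, use it. Otherwise, add parts until the total first reaches $n/3$, and use this set or its complement.) Let $Y=V\setminus X$; then $|X||Y|\ge 2n^2/9$.

Suppose that an edge between $X$ and $Y$ lies within no part of the $q$ partitions $\mathcal{P}_c\;(c\ne j)$. Then its ends are in different parts of the partition of its own colour, and there are at most $4rkn$ such edges. So we may apply \ref{stable} with $t=q$ and $\delta=18rk/n$. Since $1/3\le\lambda\le 1/2$, we have $(1-\lambda)x_P+\lambda y_P\ge\sigma_P/2$. Thus the terms of (1) with $c\ne j$ sum to at most $36rk/n$. All terms are non-negative, so using two values of $j$ proves (1).

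\bigskip
Say a part $P$ is {\em large} if $\sigma_P>1/(2q)$.

\step{2}{Each $\mathcal{P}_c$ has at most $q$ large parts, and all but at most $144qrk$ vertices belong to a large part of every $\mathcal{P}_c$.}
If some $\mathcal{P}_c$ had $q+1$ large parts, they would contribute at least
$$\frac1{2q}\left(\frac{q+1}{q}-1\right)=\frac1{2q^2}>\frac{72rk}{n}$$
to the sum in (1), which is impossible. A part $P$ that is not large contributes at least $\sigma_P/(2q)$, so these parts have total size at most $144qrk$. This proves (2).

\bigskip
For each large part of $\mathcal{P}_c$, choose a block of colour $c$ that includes it, and call the chosen blocks {\em main}. There are at most $q$ main blocks of each colour.

\step{3}{If a vertex $v$ belongs to at most $q$ main blocks, then it belongs to $q$ main blocks of the same colour.}
Let $W$ be obtained from $V$ by deleting
\begin{itemize}
\item every vertex that, for some $c$, is in no main block of colour $c$;
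\item for each $c$, the set $Z$ given by \ref{overlap} for the main blocks of colour $c$; and
\item for each $c$, and each main block $B$ of colour $c$ with $v\notin B$, the vertices of $B$ that are joined to $v$ in colour $c$.
\end{itemize}
By (2), we have deleted at most $144qrk+qrk+qrk=146qrk$ vertices. Since $n\ge 146qrk(2qr+1)$, it follows that $n\le(1+\eta)|W|$, where $\eta=1/(2qr)$.

For each $c$, the main blocks of colour $c$ partition $W$ into at most $q$ sets, each of size at most $n/q\le (1+\eta)|W|/q$. Add empty sets so that there are exactly $q$. If two vertices of $W$ are joined in colour $c$, then by the second bullet they are in the same main block of colour $c$. By the third bullet, every vertex of $W$ is in a main block that contains $v$. So we may apply \ref{plane}, taking $I$ to index the main blocks that contain $v$. This proves (3).

\bigskip
By \ref{overlap}, two blocks of the same colour share at most $k-1$ vertices. Since $q\ge 2$, it follows from (3) that every vertex is in at least $q$ main blocks, and all but at most $r(k-1)$ vertices are in at least $q+1=r$. So the sizes of the main blocks sum to at least $r(n-k+1)$. There are at most $rq$ of them, and hence one has at least $(n-k+1)/q$ vertices, a contradiction. This proves \ref{main}.~\bbox

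\section{Complete bipartite graphs}

The difficulty here is that one side may be much smaller than the other. Then \ref{stable} says little about the larger side, and we use \ref{support} to replace that side by a few weighted vertices.

\bigskip
\noindent{\bf Proof of \ref{bip}.}\ \
Let the sides be $X,Y$, where $|X|=m\le n=|Y|$, and suppose that every block has fewer than $(m+n)/r$ vertices. We use the notation of \ref{stable}; thus $\lambda\le 1/2$.

Say a part $P\in\mathcal{P}_c$ is {\em large} if $\sigma_P>1/(r+1)$. For each large part choose a block of colour $c$ that includes it, and let $\mathcal{B}$ be the set of chosen blocks. Then $\mathcal{B}$ has at most $r$ members of each colour.

Say a vertex is {\em ordinary} if it belongs to exactly one member of $\mathcal{B}$ of each colour. Two vertices are {\em linked} if some member of $\mathcal{B}$ contains both. If a vertex $z$ is in $d_c$ members of colour $c$, for each $c$, define $s(z)=\sum_c\max(d_c-1,0)$. Thus $z$ is in at most $r+s(z)$ members of $\mathcal{B}$; and by \ref{overlap},
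$$\sum_{z\in X\cup Y}s(z)\le r^2k.$$

\step{1}{All but at most $25r^3k$ vertices of $X$ are ordinary. Also, every vertex is linked to all but at most $r^2k$ of the ordinary vertices on the other side.}
At most $4rk(m+n)\le 8rkn$ edges have their ends in different parts of the partition of their own colour. So \ref{stable} applies with $t=r$ and $\delta=8rk/m$, and all terms in its sum are non-negative. A part $P$ that is not large contributes at least $x_P/(2r(r+1))$. Hence these parts contain at most $16r^2(r+1)k\le 24r^3k$ vertices of $X$ in total. Any other vertex $u\in X$ that is not ordinary has $s(u)>0$, and the first assertion follows.

For the second, let $u$ be ordinary, and joined to $z$ in colour $c$ but not linked to $z$. Then $u$ belongs to a member of $\mathcal{B}$ of colour $c$ that does not contain $z$. Each member of $\mathcal{B}$ accounts for at most $k-1$ such vertices $u$. This proves (1).

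\bigskip
Regard $x,y,\sigma$ as vectors in $\mathbb{R}^{\mathcal{B}}$, and let $e=x-y$. Every entry of $\sigma$ is less than $1/r$, and
$$\sigma=y+\lambda e=x-(1-\lambda)e.$$
For each vertex $z$, let $\chi_z\in\mathbb{R}^{\mathcal{B}}$ be the incidence vector of the members that contain $z$. So $x$ is the average of $\chi_u$ over $u\in X$, and $y$ is the average of $\chi_v$ over $v\in Y$.

\step{2}{$\ip{x}{e}\le 0.15\,r^{-3/2}\|e\|$.}
Apply \ref{support} to the vectors $(\chi_v,1)\;(v\in Y)$. We obtain $S\subseteq Y$ with $|S|\le r^2+1$ such that $y$ is a convex combination of the vectors $\chi_v\;(v\in S)$. If $u\in X$ is ordinary and linked to every vertex in $S$, then
$$\ip{\chi_u}{y}\ge 1>\ip{\chi_u}{\sigma},$$
and so $\ip{\chi_u}{e}<0$.

By (1), there are at most $25r^3k+(r^2+1)r^2k\le 14r^4k$ other vertices $u\in X$. Each of them satisfies $\ip{\chi_u}{e}\le (\sqrt r+s(u))\|e\|$, by the Cauchy--Schwarz inequality. Summing over $X$ gives
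$$m\ip{x}{e}\le (14r^{9/2}k+r^2k)\|e\|\le 15r^{9/2}k\|e\|.$$
Since $m\ge 100r^6k$, this proves (2).

\step{3}{$\ip{y}{e}\ge -0.54\,r^{-3}$.}
By (1), each $v\in Y$ is linked to all but at most $26r^3k$ vertices of $X$. Hence
$$(1-\lambda)\ip{\chi_v}{e}=\ip{\chi_v}{x}-\ip{\chi_v}{\sigma}\ge \left(1-\frac{26r^3k}{m}\right)-\frac{r+s(v)}{r}.$$
Averaging over $Y$, we obtain $(1-\lambda)\ip{y}{e}\ge -26r^3k/m-rk/n\ge -27r^3k/m$. Since $1-\lambda\ge 1/2$, this proves (3).

\step{4}{The union of any $r-1$ or fewer members of $\mathcal{B}$ omits more than $m/(10r)$ vertices of $X$, and more than $n/(10r)$ vertices of $Y$.}
Let $\alpha=r^{3/2}\|e\|$. Since $\|e\|^2=\ip{x}{e}-\ip{y}{e}$, it follows from (2) and (3) that $\alpha^2\le 0.15\alpha+0.54$, and so $\alpha<0.9$. For each $B\in\mathcal{B}$, both $x_B$ and $y_B$ are at most $1/r+|e_B|$. So over at most $r-1$ members, the sum of $x_B$ and the sum of $y_B$ are each at most
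$$\frac{r-1}{r}+\sqrt r\,\|e\|<1-\frac1{10r}.$$
This proves (4).

\bigskip
Each $v\in Y$ is linked to all but at most $26r^3k<m/(10r)$ vertices of $X$, and so by (4) belongs to at least $r$ members of $\mathcal{B}$. Consequently each $v\in Y$ with $s(v)=0$ is ordinary, and so at most $r^2k$ vertices of $Y$ are not ordinary. By (1), each $u\in X$ is therefore linked to all but at most $2r^2k<n/(10r)$ vertices of $Y$; and by (4), $u$ also belongs to at least $r$ members of $\mathcal{B}$.

Thus the sizes of the members of $\mathcal{B}$ sum to at least $r(m+n)$. Since $|\mathcal{B}|\le r^2$, one of them has at least $(m+n)/r$ vertices, a contradiction. This proves \ref{bip}.~\bbox

Finally, how many vertices are really needed? By \ref{better} and \ref{bipcon}, the hypotheses of \ref{main} and \ref{bip} have the right dependence on $k$. The best exponent of $r$ lies between $2$ and $4$ in the first case, and between $2$ and $6$ in the second. We have not been able to decide whether \ref{main} holds for $n\ge Cr^2k$, for some constant $C$.

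\end{document}
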